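\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wid}{width}

\title{Matrices with few permutation sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the matrices $M$ whose permutation sums $\sum_i m_{i,\pi(i)}$ take only $N$ distinct values, answering a question of Pohoata. Up to $(\log N)^{O(1)}$ rows and columns, these sums form a convex progression. With the same number of exceptions, a real $M$ can be replaced by an integer matrix which satisfies the same short linear inequalities and whose permutation sums lie among $N$ consecutive integers.

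As applications, we prove a conjecture of Carpenter, Defant and Kravitz with the sharp constant, and we find the asymptotic minimum number of distinct sums $\sum_i|p_i-p_{\pi(i)}|^2$ determined by $n$ points in $\RR^d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M=(m_{ij})$ be an $n\times n$ matrix with entries in an abelian group. Its \emph{permutation sums} are
\[
S_M(\pi):=\sum_{i=1}^n m_{i,\pi(i)},\qquad \Sig(M):=\{S_M(\pi):\pi\in S_n\}.
\]
For real $M$, the number $|\Sig(M)|$ counts the level sets of $X\mapsto\ip MX:=\sum m_{ij}x_{ij}$ that contain a vertex of the Birkhoff polytope.

Pohoata \cite{P} and, independently, Carpenter, Defant and Kravitz \cite{CDK} proved that $|\Sig(M)|\gg n^3$ when $m_{ij}=a_ib_j$ for distinct reals $a_i$ and distinct reals $b_j$. Pohoata \cite[Section 6]{P} asked which geometric conditions force growth for a general matrix, and what the correct generalization of the cubic bound is. It is not enough that every transposition changes the sum: for $n$ prime, the matrix of least residues $(ij \bmod n)$ has this property and at most $n^2$ permutation sums.

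There is one evident reason for a matrix to have few sums. Put
\[
\wid(W):=\max\Sig(W)-\min\Sig(W).
\]
If $W$ is an integer matrix, then $|\Sig(W)|\le\wid(W)+1$. In this paper we show that, apart from a few rows and columns, there is no other reason.

Call an integer matrix $W$ a \emph{model} of a real matrix $M$ if $S_W(\pi)-S_W(\sigma)$ and $S_M(\pi)-S_M(\sigma)$ have the same sign ($+$, $-$ or $0$) for all $\pi,\sigma$. In that case $|\Sig(M)|\le\wid(W)+1$. Call $W$ a \emph{$k$-model} if $\ip WX$ and $\ip MX$ have the same sign for every integer matrix $X$ with zero row and column sums and $\sum|x_{ij}|\le k$.

\begin{theorem}\label{thm:model}
Let $M$ be a real square matrix with $N=|\Sig(M)|\ge2$, and let $k\ge1$ be an integer. Each of the following can be achieved by deleting $O(k\log^5N)$ rows and columns.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The remaining matrix has a $k$-model of width less than $N$.
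\item The remaining matrix has a model of width at most $(2\rho+2)^{2\rho}N$, where $\rho=\log N/\log(2k+1)$.
\end{enumerate}
\end{theorem}

The bounds do not depend on the size of $M$. Part (b) gives a model of width $O_\eps(N^{1+\eps})$ after $(\log N)^{O(1/\eps)}$ deletions, and one of width $O_\eps(N)$ after $O_\eps(N^\eps)$ deletions. Part (a) loses nothing in the width, so it can detect sharp constants. Consider any class of real matrices that is closed under passing to square submatrices and to $k$-models. Let $f(n)$ be the least number of permutation sums of an $n\times n$ member, and let $w(n)$ be the least width of an $n\times n$ integer member. Then
\[
w\bigl(n-O(k\log^5f(n))\bigr)\ <\ f(n)\ \le\ w(n)+1 .
\]
Thus local linear conditions force growth exactly to the extent that they force integer matrices to be wide. Some deletion is unavoidable. If the first row of $M$ is $(0,1,2,4,\dots,2^{n-2})$ and the others vanish, then $N=n$, but every $8$-model has width at least $2^{n-2}$.

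Behind Theorem \ref{thm:model} is a description of the set $\Sig(M)$ itself, valid in every abelian group. A \emph{generating zonotope} in $\RR^r$ is a set $D=\sum_i[-e_i,e_i]$, where the finitely many vectors $e_i$ generate the group $\ZZ^r$.

\begin{theorem}\label{thm:structure}
Let $M$ be a square matrix over an abelian group $G$ with $N=|\Sig(M)|\ge2$, and let $k\ge1$ be an integer. One can delete $O((k+\log N)\log^4N)$ rows and columns so that the entries of the remaining matrix $M'$ satisfy
\[
m_{ij}\in u_i+v_j+\phi(z_{ij})+H .
\]
Here $u_i,v_j\in G$, $H$ is a finite subgroup, $\phi:\ZZ^r\to G$ is a homomorphism, and the entries of $Z=(z_{ij})$ are lattice points of a generating zonotope $D\subset\RR^r$. Moreover, with $K=\conv\Sig(Z)$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Sig(M)$ contains a translate of $H+\phi\bigl((K+kD)\cap\ZZ^r\bigr)$;
\item $\phi$ is injective modulo $H$ on $kD\cap\ZZ^r$, and $|H|(2k+1)^r\le N$.
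\end{enumerate}
\end{theorem}

In particular, up to translations, we have the exact inclusions
\begin{equation}\label{eq:sandwich}
\Sig(M')\ \subseteq\ H+\phi(K\cap\ZZ^r)\ \subseteq\ \Sig(M).
\end{equation}
The set in the middle is a convex progression, and $K$ is a linear image of a Birkhoff polytope.

We give two applications. The first extends the cubic bound to arrays of any dimension $d\ge2$. A \emph{diagonal} of a $d$-array $M=(m_{i_1\dots i_d})$ of side $n$ is a set of $n$ cells, no two of which agree in any coordinate, and $\Sig(M)$ is the set of sums over diagonals. The \emph{box sums} of $M$ are the numbers
\[
\sum_{\epsilon\in\{+,-\}^d}\epsilon_1\cdots\epsilon_d\; m_{i_1^{\epsilon_1}\dots i_d^{\epsilon_d}},\qquad i_1^-<i_1^+,\ \dots,\ i_d^-<i_d^+ .
\]

\begin{theorem}\label{thm:monge}
Fix $d\ge2$. If all box sums of a real $d$-array $M$ of side $n$ are positive, then
\[
|\Sig(M)|\ \ge\ \frac{n^{d+1}}{2^{d-1}(d+1)}-O_d(n^d\log^5n).
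\]
The same bound, with error term $o(n^{d+1})$, holds for $m_{i_1\dots i_d}=a_{1,i_1}\cdots a_{d,i_d}$ whenever each $A_j=\{a_{j,1},\dots,a_{j,n}\}$ is an $n$-element subset of a field of characteristic $0$.
\end{theorem}

Carpenter, Defant and Kravitz \cite[Section 2]{CDK} conjectured the bound $\Omega_d(n^{d+1})$ for these product arrays. The constant in Theorem \ref{thm:monge} is best possible. Indeed, if each $A_j$ consists of $n$ consecutive integers centred as nearly as possible at $0$, then by H\"older's inequality the sums are integers of absolute value at most $n^{d+1}/(2^d(d+1))+O_d(n^d)$. For $d=2$ the theorem says that every strict Monge matrix, of any rank, has at least $(1/6-o(1))n^3$ permutation sums.

The second application replaces numbers by vectors. For $n$-element sets $A,B\subset\RR^d$, let $\Sig(A,B)$ be the set of sums $\sum_i\ip{a_i}{b_{\pi(i)}}$. Note that $|\Sig(P,P)|$ is the number of distinct values of $\sum_i|p_i-p_{\pi(i)}|^2$, so minimizing it is a permutation version of the distinct distances problem. Let $\omega_d$ be the volume of the unit ball, and put
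\[
c_d:=\frac{2d}{d+2}\,\omega_d^{-2/d},\qquad\text{so that}\qquad c_1=\frac16,\quad c_2=\frac1\pi .
\]

\begin{theorem}\label{thm:points}
Fix $d\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\eps>0$ there is $\delta>0$ such that the following holds for large $n$. If $A,B\subset\RR^d$ have size $n$ and no hyperplane contains more than $\delta n$ points of either set, then $|\Sig(A,B)|\ge(c_d-\eps)n^{1+2/d}$.
\item The minimum of $|\Sig(P,P)|$ over all $n$-element sets $P\subset\RR^d$ is $(c_d+o(1))n^{1+2/d}$. It is attained asymptotically by the $n$ points of $\ZZ^d$ nearest to the origin.
\end{enumerate}
\end{theorem}

Part (a) needs some hypothesis, since $A$ and $B$ might lie in orthogonal subspaces.

The closest earlier structure theorems concern subset sums, which are the permutation sums of diagonal matrices with a zero on the diagonal. Szemer\'edi and Vu \cite{SV} found large progressions in the subset sums of polynomially bounded sets of integers. Conlon, Fox and Pham \cite{CFP} showed that most of such a set lies in a progression of bounded rank, a dilate of which lies in the subset sums; the dilate is optimal up to a constant factor. See also \cite{CDK2,CHMZ}. For general matrices, Do, Nguyen, Phan, Tran and Vu \cite{DNPTV} proved that if $S_M(\pi)$ has an atom of mass $n^{-O(1)}$, then most box sums lie in a small progression of bounded rank. Theorems \ref{thm:model} and \ref{thm:structure} remain informative for $N$ as large as $\exp(n^c)$, and there is no constant factor loss in \eqref{eq:sandwich}.

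\subsection*{Proof overview}
As in \cite{P,CDK,HPZ}, disjoint transpositions place a set of subset sums inside $\Sig(M)$. We use only polylogarithmically many of them, and their role is to correct errors. In Section \ref{sec:absorb} we choose them so that they can reproduce \emph{every} short sum of swap increments of the remaining matrix. That matrix then lifts to $\ZZ^r$ with $r\ll\log N$, and any lattice point near a lifted permutation sum yields an element of $\Sig(M)$. In Section \ref{sec:convex} we show that every point of the convex hull is near a lifted sum, and we remove short relations to obtain Theorem \ref{thm:structure}. In Section \ref{sec:model} we map $\ZZ^r$ back to $\ZZ$. In rank at least two there are enough lattice points to pay for this map, and in rank one it costs nothing. The applications are in Sections \ref{sec:monge} and \ref{sec:points}; the constant $c_d$ comes from the Blaschke--Santal\'o inequality.

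\subsection*{Notation}
We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$, with subscripts showing what $C$ may depend on. Throughout, $N=|\Sig(M)|$ and $L:=\lfloor\log_2N\rfloor+2$, so that $2^L>2N$. Subarrays are obtained by deleting equally many indices in each coordinate, and the empty array has $\Sig=\{0\}$. An array is \emph{separable} if it is a sum of functions of one coordinate each. Adding such an array translates $\Sig(M)$ and preserves box sums. We write $Q=[-1,1]^r$, and $tC$ is the dilate of a convex set $C$. Homomorphisms from $\ZZ^r$ to $\ZZ^s$ or $\RR$ are extended linearly to $\RR^r$.

\section{An absorbing lemma}\label{sec:absorb}

In this section $M$ is a $d$-array over an abelian group $G$. A \emph{swap} takes two cells that differ in every coordinate and exchanges one of their coordinates. Its \emph{increment} is the sum of the two new entries minus the sum of the two old ones. Let $R(M)$ consist of $0$ and all swap increments, so that $R(M)=-R(M)$, and let $R_h(M)$ be its $h$-fold sumset. For a matrix,
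\[
R(M)=\{m_{ij}+m_{i'j'}-m_{ij'}-m_{i'j}\}.
\]

\begin{lemma}\label{lem:absorb}
For every integer $h\ge1$ there is a subarray $M'$, obtained by deleting at most $4hL^2$ indices in each coordinate, such that $\Sig(M)$ contains a translate of $\Sig(M')+R_h(M')$.
\end{lemma}

\begin{proof}
We run $L$ rounds of a greedy procedure that goes back to Erd\H{o}s and Heilbronn \cite{EH}. Each round starts with $X=\{0\}$. As long as the current array has a swap whose increment $g$ satisfies $|(X+g)\setminus X|>|X|/(2h)$, we replace $X$ by $X\cup(X+g)$ and delete the indices used by the swap.

The chosen swaps use disjoint indices, so they can be performed independently. Hence a translate of $X$ lies in $\Sig(M)$, and $|X|\le N$. Since $(1+1/(2h))^{2h}\ge2$, a round has at most $2hL$ steps. This gives the bound on deletions. Let $X_t$ be the final set of round $t$, and let $M'$ be the array left after all rounds. Then $\Sig(M)$ contains a translate of $X_1+\dots+X_L+\Sig(M')$.

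The function $g\mapsto|(X_t+g)\setminus X_t|$ is subadditive, and it is at most $|X_t|/(2h)$ on $R(M')$. Therefore
\[
|(X_t+g)\setminus X_t|\le|X_t|/2\qquad\text{for all }g\in R_h(M')\text{ and all }t .
\]
In particular, each such $g$ is a difference of two elements of $X_1$ in at least $|X_1|/2$ ways, so $|R_h(M')|\le2|X_1|<2^L$.

Choose $x_t\in X_t$ uniformly and independently. For fixed $g\in R_h(M')$, the probability that $x_t+g\notin X_t$ for every $t$ is at most $2^{-L}$. By the union bound, there is a choice for which every $g\in R_h(M')$ satisfies $x_t+g\in X_t$ for some $t$. For this choice, $x_1+\dots+x_L+R_h(M')\subseteq X_1+\dots+X_L$.
\end{proof}

The case $h=1$ already gives the cubic bound with the right constant. Suppose that $M$ is a real matrix with positive box sums, and let $M'$ have side $n'$. Sort the decreasing permutation by adjacent transpositions. Removing a descent $\pi(i)=j'>j=\pi(i+1)$ raises $\sum_i i\pi(i)$ by $j'-j$. It also takes $S_{M'}$ through the $j'-j$ increasing values
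\[
S_{M'}(\pi)+(m_{ij}+m_{i+1,l}-m_{il}-m_{i+1,j}),\qquad j<l\le j',
\]
all of which lie in $\Sig(M')+R(M')$. Hence $N>\binom{n'+1}{3}$ with $n'\ge n-4L^2$, and so $N\ge n^3/6-O(n^2\log^2n)$.

For general arrays we use the lemma in the following form.

\begin{lemma}\label{lem:lift}
For every integer $t\ge1$ one can delete $O_d(tL^3)$ indices in each coordinate so that the remaining array $M'$ has the following property. There are $r\le L$, a homomorphism $\phi:\ZZ^r\to G$ and an array $Z$ with entries in $Q\cap\ZZ^r$, such that $M'-\phi(Z)$ is separable and $\Sig(M)$ contains a translate of
\[
\phi\bigl((\Sig(Z)+tQ)\cap\ZZ^r\bigr).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:absorb} with $h=2dtL$, and note that $|R_h(M')|\le N$. If $M'$ has side at most $2$, delete everything and take $r=0$. Otherwise, renumber the indices of $M'$ starting from $1$.

First, exchanging one coordinate of two \emph{arbitrary} cells has increment in $R_2(M')$. To see this, write the cells as $(i,y)$ and $(i',y')$, where we may assume $i\ne i'$. The increment is $f(y)-f(y')$ with $f(y)=m_{i',y}-m_{i,y}$. Choose $y''$ differing from both $y$ and $y'$ in every coordinate. Then $f(y)-f(y'')$ and $f(y'')-f(y')$ are swap increments. It follows that for $2\le j\le d$,
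\[
m_{i_1\dots i_j1\dots1}-m_{i_1\dots i_{j-1}1\dots1}-m_{1\dots1i_j1\dots1}+m_{1\dots1}\in R_2(M').
\]
Summing over $j$, we see that $M'$ differs by a separable array from an array with entries in $F:=R_{2d}(M')$.

Let $\{g_1,\dots,g_r\}$ be a maximal subset of $F$ with distinct subset sums. Then $r<L$, because $2^L>|R_h(M')|$. Put $\phi(x)=\sum x_ig_i$. By maximality, each element of $F$ equals $\phi(z)$ for some $z\in\{0,\pm1\}^r$, and this defines $Z$. Finally, $\phi(\Sig(Z))$ is a translate of $\Sig(M')$, and $\phi(tQ\cap\ZZ^r)\subseteq R_h(M')$.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}: Filling the convex hull}\label{sec:convex}

We first show that permutation sums are nearly convex, with an error independent of $n$. The idea of splicing two matchings by means of a measure partition theorem comes from multi-objective optimization; see \cite{GRSZ}. We use the Hobby--Rice theorem \cite{HR}: for every integrable $f:[0,n]\to\RR^r$ one can cut $[0,n]$ at no more than $r$ points so that some union $J$ of the pieces satisfies $\int_Jf=\frac12\int_0^nf$.

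\begin{lemma}\label{lem:round}
If the entries of a square matrix $Z$ lie in $Q\subset\RR^r$, then
\[
\conv\Sig(Z)\subseteq\Sig(Z)+6r^2Q .
\]
\end{lemma}

\begin{proof}
Let $\Delta(y)$ be the $\ell_\infty$ distance from $y$ to $\Sig(Z)$. We claim that $\Delta\le3r$ at the midpoint of any two sums $S_Z(\pi)$ and $S_Z(\sigma)$.

Put $\tau=\pi^{-1}\sigma$, and number the rows so that each cycle of $\tau$ has the form $(a,a+1,\dots,b)$. Let $f=z_{i,\sigma(i)}-z_{i,\pi(i)}$ on $(i-1,i)$. Apply the Hobby--Rice theorem and round each cut to the nearest integer, which changes $\int_Jf$ by at most $r$ in norm. We obtain a set $I$ of rows whose indicator changes value at most $r$ times along $1,\dots,n$. Let $\theta=\sigma$ on $I$ and $\theta=\pi$ elsewhere. Then $\sum_iz_{i,\theta(i)}$ is within $r$ of the midpoint.

The map $\theta$ is injective once we discard the rows $i\in I$ with $\tau(i)\notin I$. In a cycle $(a,\dots,b)$ the number of such rows is at most the number of changes of the indicator along $a,\dots,b$, so there are at most $r$ in total. Reassigning them to the unused columns gives a permutation and alters the sum by at most $2r$. This proves the claim.

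It follows that $\Delta(\frac{y+y'}2)\le\frac12(\Delta(y)+\Delta(y'))+3r$ for all $y,y'$. Suppose that $\Delta\le\alpha$ at both ends of a segment, and let $\beta$ be its maximum on the segment. Every point of the segment is the midpoint of an endpoint and another of its points. Hence $\beta\le\frac12(\alpha+\beta)+3r$, that is, $\beta\le\alpha+6r$. By induction, $\Delta\le6rj$ on the convex hull of any $j+1$ points of $\Sig(Z)$. Carath\'eodory's theorem allows us to take $j=r$.
\end{proof}

Next we remove short vectors from the kernel of $\phi$. This is a version of the usual rank reduction for progressions (compare \cite{TV}), arranged so that the loss is additive.

\begin{lemma}\label{lem:quotient}
Let $\phi:\ZZ^r\to G$ be a homomorphism, and let $C,E\subset\RR^r$ be nonempty compact convex sets. There are a finite subgroup $H\le G$, a surjective homomorphism $q:\ZZ^r\to\ZZ^s$, a homomorphism $\phi':\ZZ^s\to G/H$ with $\phi'\circ q=\phi\bmod H$, and a point $y\in\RR^s$, such that
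\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi'$ is injective on the lattice points of each translate of $qE$;
\item $\phi((C+rE)\cap\ZZ^r)$ contains the coset $\phi'(z)$ for every $z\in(qC+y)\cap\ZZ^s$.
\end{enumerate}
If $E=-E$, one may take $y=0$.
\end{lemma}

\begin{proof}
We induct on $r$. If $E-E$ contains no nonzero element of $\ker\phi$, take $H=0$, $q$ the identity, and any $y\in rE$, with $y=0$ if $E=-E$.

Otherwise let $v$ be such an element. Then $E\supseteq e+[-v/2,v/2]$ for some $e$, with $e=0$ if $E=-E$. Write $v=mv_0$ with $v_0$ primitive and $m\ge1$. The group $H_1$ generated by $\phi(v_0)$ has order dividing $m$. Let $q_1:\ZZ^r\to\ZZ^{r-1}$ be a surjection with kernel $\ZZ v_0$, and let $\phi_1:\ZZ^{r-1}\to G/H_1$ be the induced map.

If $z$ is a lattice point of $q_1(C+e)+(r-1)q_1E$, then the line $q_1^{-1}(z)$ meets $C+rE$ in a set containing a translate of $[0,v]$. This set contains $m$ consecutive lattice points of the line, and their images under $\phi$ fill the coset $\phi_1(z)$. Now apply the induction hypothesis to $\phi_1$, $q_1(C+e)$ and $q_1E$.
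\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Apply Lemma \ref{lem:lift} with $t=(L+1)k+6L^2$, which deletes $O((k+L)L^4)$ rows and columns. Let $K=\conv\Sig(Z)$. By Lemma \ref{lem:round}, $\Sig(M)$ contains a translate of $\phi((K+(r+1)kQ)\cap\ZZ^r)$. Apply Lemma \ref{lem:quotient} with $C=K+kQ$ and $E=kQ$. The data required by the theorem are $H$, the rank $s$, a lift of $\phi'$ to $G$, the matrix $qZ$ and the zonotope $D=qQ$.

Since $qK=\conv\Sig(qZ)$, the lemma gives (i) and the injectivity in (ii). Some $s$ generators of $D$ are linearly independent, so $kD$ has at least $(2k+1)^s$ lattice points. As $qK$ contains a lattice point,
\begin{equation}\label{eq:count}
|H|(2k+1)^s\le|H|\,|kD\cap\ZZ^s|\le N.\qedhere
\end{equation}
\end{proof}

The following estimate will let us show in applications that the rank is one.

\begin{lemma}\label{lem:ranktwo}
Let $D\subset\RR^s$ be a generating zonotope with $s\ge2$, and let $h,k$ be positive integers with $k\ge2h$. Then $|kD\cap\ZZ^s|\ge(k/(12h))^2|hD\cap\ZZ^s|$.
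\end{lemma}

\begin{proof}
Let $x\mapsto\bar x$ be the projection to the first two coordinates. Choose vertices $v_1,v_2$ of $D$ maximizing $|\det(\bar v_1,\bar v_2)|$; they are lattice points. By maximality, each point of $D$ projects to $x_1\bar v_1+x_2\bar v_2$ with $|x_1|,|x_2|\le1$. Hence the sets $hD+3h(j_1v_1+j_2v_2)$, for integers $0\le j_1,j_2\le k/(12h)$, are disjoint. They all lie in $kD$.
\end{proof}

\section{Proof of Theorem \ref{thm:model}: Passing to the integers}\label{sec:model}

We need two facts about a generating zonotope $D\subset\RR^s$. First, for every compact set $F$,
\begin{equation}\label{eq:lattice}
|(F+D)\cap\ZZ^s|\ge\vol F .
\end{equation}
Indeed, by averaging, some translate $F+u$ has at least $\vol F$ lattice points, and we may take $u\in D$ because $D+\ZZ^s=\RR^s$. Second, if $\|\cdot\|_D$ is the norm with unit ball $D$, then for $t>0$,
\begin{equation}\label{eq:tube}
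\vol(tD+[0,u])>\tfrac12\,t^{s-1}\|u\|_D\vol D .
\end{equation}
For $u\ne0$, the left side equals $t^s\vol D+t^{s-1}|u|V$, where $V$ is the volume of the projection of $D$ to $u^\perp$. Chords of $D$ parallel to $u$ have length at most $2|u|/\|u\|_D$, so $\vol D\le2|u|V/\|u\|_D$, and \eqref{eq:tube} follows.

The next lemma is the standard weight reduction by Cramer's rule. A closely related condensation of progressions appears in \cite{ABC}.

\begin{lemma}\label{lem:cramer}
Let $D\subset\RR^s$ be a convex body with $D=-D$ whose lattice points span $\RR^s$, and let $\phi$ be a linear form. There is an integer linear form $\psi$ that has the same sign as $\phi$ at each point of $D\cap\ZZ^s$ and satisfies $|\psi|\le\frac12s!\vol D$ on $D$.
\end{lemma}

\begin{proof}
Let $F=\{z\in D\cap\ZZ^s:\phi(z)\ge0\}$. Since $F$ spans $\RR^s$, the forms that are nonnegative on $F$ make up a pointed polyhedral cone. Hence $\phi$ is a combination, with positive coefficients, of at most $s$ extreme rays $\psi_j$ of this cone. Each $\psi_j$ vanishes on $s-1$ independent points $z_1,\dots,z_{s-1}$ of $F$, so we may scale it to be $\pm\det(z_1,\dots,z_{s-1},\cdot)$. For $x\in D$, the convex hull of $\pm z_1,\dots,\pm z_{s-1},\pm x$ lies in $D$, whence $|\psi_j(x)|\le2^{-s}s!\vol D$.

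Take $\psi=\sum_j\psi_j$. The bound holds since $s2^{-s}\le\frac12$. At a point of $F$, each of $\phi$ and $\psi$ is zero if all $\psi_j$ vanish there, and is positive otherwise. The other lattice points of $D$ lie in $-F$.
\end{proof}

The main step is the following lemma, which has no loss in $N$.

\begin{lemma}\label{lem:compress}
Let $K\subset\RR^r$ be a polytope with integer vertices and $D$ a generating zonotope. Suppose that a linear form $\phi$ takes at most $N$ values on $(K+45r^2D)\cap\ZZ^r$. Then there is an integer linear form $\psi$, with the same sign as $\phi$ at each point of $D\cap\ZZ^r$, such that the interval $\psi(K)$ has length less than $N$.
\end{lemma}

\begin{proof}
We may assume $\phi\ne0$. Let $a=\max_D\phi>0$ and let $w$ be the length of $\phi(K)$. Put
\[
p=9r,\qquad\eta=\frac{pa}{w+4rpa},\qquad E=\eta K+pD,\qquad C=(1-r\eta)K+4rpD .
\]
Then $\eta\le1/(4r)$, $\eta w\le pa$ and $C+rE=K+45r^2D$. Apply Lemma \ref{lem:quotient} with $G=\RR$. We have $H=0$ and $\phi=\phi'\circ q$, so $s\ge1$. Moreover, $\phi'$ takes at most $N$ values on $(qC+y)\cap\ZZ^s$.

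Suppose that $s=1$. Then $\phi'(z)=\gamma z$, where we may assume $\gamma>0$, and $a\ge\gamma$. Take $\psi=q$. The length of $\psi(K)$ is the integer $w/\gamma$. The interval $qC+y$ has length $((1-r\eta)w+8rpa)/\gamma\ge w/\gamma+1$. Hence $N\ge w/\gamma+1$, as required.

Suppose now that $s\ge2$. We can write $C=E+C_1$ with
\[
C_1=(1-(r+1)\eta)K+(4r-1)pD .
\]
The length of $\phi(E)$ is at most $3pa$, and that of $\phi(C_1)$ is at least $w/2+2rpa=pa/(2\eta)$. Choose points of $C_1$ whose $\phi$-values are spaced $4pa$ apart. They give at least $1/(8\eta)$ translates of $qE$ inside $qC+y$ whose images under $\phi'$ are pairwise disjoint. Also, $\phi'$ is injective on the lattice points of each translate.

Let $\lambda$ be the diameter of $qK$ in the norm of the generating zonotope $qD$. By \eqref{eq:lattice}, each translate contains at least $\vol(\eta\,qK+8r\,qD)$ lattice points. Using \eqref{eq:tube} and $s!\le r^{s-1}$, we obtain
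\[
N>\frac1{8\eta}\cdot\frac12(8r)^{s-1}\eta\lambda\vol(qD)\ge\frac12\,s!\,\lambda\vol(qD).
\]
Lemma \ref{lem:cramer}, applied to $qD$ and $\phi'$, gives a form $\psi'$ for which the length of $\psi'(qK)$ is at most the right-hand side. Take $\psi=\psi'\circ q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
(a) Apply Lemma \ref{lem:lift} with $t=45L^2k+6L^2$. By Lemma \ref{lem:round}, the hypothesis of Lemma \ref{lem:compress} holds for $K=\conv\Sig(Z)$ and $D=kQ$. Let $W=\psi(Z)$, so that $\wid(W)<N$. Suppose that the integer matrix $X$ has zero row and column sums and $\sum|x_{ij}|\le k$. Then $z=\sum x_{ij}z_{ij}$ is a lattice point of $D$, and $\ip{M'}X=\phi(z)$ has the same sign as $\ip WX=\psi(z)$.

(b) Apply Theorem \ref{thm:structure} with $k+L$ in place of $k$. Then $H=0$, $r\le\rho$ and $r+2\le L$. If $r=0$, take $W=0$. Otherwise apply Lemma \ref{lem:quotient} with
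\[
C=E=\frac{K+D}{r+1}+D,\qquad\text{so that}\qquad C+rE=K+(r+2)D .
\]
The set $qC+y$ has at most $N$ lattice points. By \eqref{eq:lattice}, the body $F=q(K+D)$ therefore has volume at most $(r+1)^sN$. The Rogers--Shephard inequality \cite{RS} gives $\vol(F-F)\le4^s\vol F$. Apply Lemma \ref{lem:cramer} to $F-F$ and $\phi'$, and put $W=\psi(qZ)$. Since $F-F$ contains all the points $q(S_Z(\pi)-S_Z(\sigma))$, the matrix $W$ is a model of $M'$, and
\[
\wid(W)\le s!\,4^s(r+1)^sN\le(2\rho+2)^{2\rho}N.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:monge}: Arrays with positive box sums}\label{sec:monge}

We may assume throughout that $n$ is large and $N\le n^{d+1}$, so that $L\ll_d\log n$.

\subsection*{Real arrays}
Apply Lemma \ref{lem:lift} with $t=2^d(45L^2+L)$. The array $M'$ has side $n'=n-O_d(\log^5n)$, and its box sums are positive. Number its indices $1,\dots,n'$ in increasing order. Let $b=2^{d-2}$, and for $1\le g\le n'/(2b)$ put
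\[
I_g^-=\{(g-1)b+1,\dots,gb\},\qquad I_g^+=\{n'+1-i:i\in I_g^-\}.
\]
Let $Z_g$ be the restriction of $Z$ to $(I_g^-\cup I_g^+)^d$. These subarrays use disjoint indices, so $\Sig(Z)$ contains a translate of $\sum_g\Sig(Z_g)$.

Let $K=\sum_g\conv\Sig(Z_g)$. By the Shapley--Folkman lemma \cite{Starr}, each point of $K$ is a sum of points $y_g\in\conv\Sig(Z_g)$, all but at most $r$ of which lie in $\Sig(Z_g)$. Hence $K\subseteq\sum_g\Sig(Z_g)+2^drQ$, and Lemma \ref{lem:compress} applies with $D=2^dQ$. Writing $W=\psi(Z)$ and $W_g=\psi(Z_g)$, we get
\[
N>\sum_g\wid(W_g).
\]
The box sums of $Z$ lie in $D$, so those of $W$ are positive integers. Subdividing a box into unit boxes shows that its box sum in $W$ is at least $\prod_j(i_j^+-i_j^-)$.

We now bound $\wid(W_g)$ from below. Fix a sign $\sigma$, and consider the $2b$ patterns $\epsilon\in\{+,-\}^d$ with product $\sigma$. In each coordinate, exactly $b$ of them have each sign. Independently for each coordinate and each sign $\pm$, match these $b$ patterns with $I_g^\pm$ uniformly at random. This produces a random diagonal of $W_g$ in which the cell belonging to $\epsilon$ is uniform on $I_g^{\epsilon_1}\times\dots\times I_g^{\epsilon_d}$. The expected sum for $\sigma=+$ minus the expected sum for $\sigma=-$ is therefore the average of the box sums with all $i_j^-\in I_g^-$ and all $i_j^+\in I_g^+$. Thus $\wid(W_g)\ge(n'-2gb)^d$, and
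\[
N>\sum_{1\le g\le n'/(2b)}(n'-2gb)^d=\frac{(n')^{d+1}}{2^{d-1}(d+1)}-O_d(n^d).
\]
This proves the first assertion.

\subsection*{Products in characteristic zero}
As in \cite{CDK}, we embed the field generated by the sets $A_j$ in $\CC$. Let $k=\lceil n^{0.9}\rceil$. Apply Lemma \ref{lem:lift} with $t=(L+1)k$, and then Lemma \ref{lem:quotient} with $C=E=kQ$. The array $M'$ is the product array of subsets $A_j'\subseteq A_j$ of size $n'=n-o(n)$, and $D=qQ$ satisfies $|kD\cap\ZZ^s|\le N$. Put
\[
P_j=(A_1'-A_1')\cdots(A_j'-A_j').
\]
Up to sign, the nonzero elements of $P_d$ are box sums of $M'$, so $P_d\subseteq\phi'(2^dD\cap\ZZ^s)$.

We claim that the $5^{j-1}$-fold sumset $Y_j$ of $P_j$ has at least $(n')^j$ elements. This is clear for $j=1$, and the inductive step is the gap and diameter argument of \cite[Lemma 5.1]{P}. Fix $a\in A_{j+1}'$ and let $X=A_{j+1}'-a$. Let $\delta$ be a nonzero element of $X-X$ of least modulus, and let $\Delta$ be an element of $Y_j-Y_j$ of greatest modulus. The numbers $2\Delta x+\delta y$ with $x\in X$ and $y\in Y_j$ lie in $Y_{j+1}$. They are distinct, because $|2\Delta(x-x')|>|\delta(y-y')|$ when $x\ne x'$.

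Hence $|10^dD\cap\ZZ^s|\ge(n')^d$. If $s\ge2$, then Lemma \ref{lem:ranktwo} gives $N\gg_dn^{d+1.8}$, a contradiction. So $P_d$ lies in a cyclic group. In particular, ratios of nonzero differences of $A_j'$ are rational, and $A_j'\subset\alpha_j+\beta_j\RR$ for some $\alpha_j,\beta_j\in\CC$ with $\beta_j\ne0$. Order each $A_j'$ along its line in the direction $\beta_j$. The real part of $M'/(\beta_1\cdots\beta_d)$ then has positive box sums and at most $N$ diagonal sums, and the first assertion applies. \qed

\section{Proof of Theorem \ref{thm:points}: Points in $\RR^d$}\label{sec:points}

Theorem \ref{thm:structure} will reduce the problem to bounding the width when $A$ and $B$ lie in $\ZZ^d$. That is a transport problem. For bounded random vectors $X,Y$ in $\RR^d$, let $T(X,Y)$ be the maximum of $\EE\ip XY$ over all couplings of their laws. Lower bounds for $T$ are dual to functional Santal\'o inequalities, a connection developed by Fathi \cite{Fathi} and in \cite{FGSZ}. We use the following result of Fradelizi and Meyer \cite{FM}, in the form proved by Lehec \cite[Theorem 2]{Lehec}.

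\begin{theorem}[Fradelizi--Meyer]\label{thm:FM}
For every nonnegative integrable function $F_1$ on $\RR^d$ there is a point $z$ with the following property. Let $F_2\ge0$ be a Borel function on $\RR^d$, and let $\chi\ge0$ be a bounded, compactly supported Borel function on $[0,\infty)$. If $F_1(z+x)F_2(y)\le\chi(\ip xy)^2$ whenever $\ip xy\ge0$, then
\[
\int F_1\int F_2\le\Bigl(\int\chi(|x|^2)\,dx\Bigr)^2 .
\]
\end{theorem}

\begin{lemma}\label{lem:transport}
If $X$ and $Y$ are bounded, have mean zero and have densities at most $1/n$, then $T(X,Y)\ge\frac12c_dn^{2/d}$.
\end{lemma}

\begin{proof}
By scaling we may take $n=1$. Put $\kappa=\omega_d^{-2/d}$ and $I=\kappa/(d+2)$. By Kantorovich duality, $T(X,Y)$ is the infimum of $\EE f(X)+\EE g(Y)$ over continuous functions $f,g$ on the supports of $X,Y$ with $f(x)+g(y)\ge\ip xy$. Fix such a pair.

Choose $\alpha$ so that $F_1=(\alpha-f)_+$, extended by zero off the support of $X$, has integral $I$. Let $z$ be given by Theorem \ref{thm:FM}. Then choose $\beta$ so that $F_2(y)=(\beta-g(y)+\ip zy)_+$, extended by zero off the support of $Y$, has integral $I$. If $F_1(z+x)$ and $F_2(y)$ are both positive, their sum is at most $\alpha+\beta-\ip xy$. So the theorem applies with $\chi(t)=\frac12(\alpha+\beta-t)_+$ and gives
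\[
I\le\int\chi(|x|^2)\,dx=\frac{\omega_d(\alpha+\beta)_+^{1+d/2}}{d+2}.
\]
That is, $\alpha+\beta\ge\kappa$. Since the densities are at most $1$ and $\EE Y=0$,
\[
\EE f(X)+\EE g(Y)\ge\alpha-\EE F_1(X)+\beta-\EE F_2(Y)\ge\kappa-2I=\tfrac12c_d.\qedhere
\]
\end{proof}

A set of lattice points may be very elongated, so we smooth it with a parallelepiped adapted to its shape.

\begin{lemma}\label{lem:smooth}
Let $0<\eta<1$. Let $X$ have mean zero and be uniform on $n$ points of a translate of $\ZZ^d$, of which fewer than $\frac12(1+4/\eta)^{-d}n$ lie on any hyperplane. Let $Y$ be bounded, of mean zero and not supported on a hyperplane. Then there is a bounded $\widetilde X$ of mean zero and density at most $1/n$ such that
\[
T(\widetilde X,Y)\le(1+4d\eta)\,T(X,Y).
\]
\end{lemma}

\begin{proof}
Define a norm by $\|x\|=\EE|\ip xY|$, and let $\mu=\EE\|X\|>0$. We first show that $T(X,Y)\ge\mu/4$. Take independent $X,X',Y,Y'$, where primes denote copies. Let $\xi$ be the sign of $\ip{X-X'}{Y-Y'}$, with ties broken by a fair coin. Given $Y,Y'$, the sign $\xi$ is uniform, so $Y^*=\frac12(Y+Y')+\frac\xi2(Y-Y')$ has the law of $Y$. By the symmetry between $X$ and $X'$ and Jensen's inequality,
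\[
T(X,Y)\ge\EE\ip X{Y^*}=\tfrac14\EE|\ip{X-X'}{Y-Y'}|\ge\mu/4 .
\]

At least half of the $n$ points have norm at most $2\mu$. The ball of radius $2\mu$ can be covered by at most $(1+4/\eta)^d$ balls of radius $\eta\mu$. By hypothesis, the points in one of these balls affinely span $\RR^d$. Hence there are linearly independent $v_1,\dots,v_d\in\ZZ^d$ of norm at most $2\eta\mu$.

Let $U$ be independent of $X$ and uniform on $\Pi=\sum_j[-v_j/2,v_j/2]$, and put $\widetilde X=X+U$. Almost every translate of $\Pi$ contains exactly $\vol\Pi$ lattice points, so $\widetilde X$ has density at most $1/n$. Every coupling of $\widetilde X$ with $Y$ extends to a coupling of $(X,U)$ with $Y$. Therefore
\[
T(\widetilde X,Y)\le T(X,Y)+\tfrac12\sum_j\|v_j\|\le T(X,Y)+d\eta\mu\le(1+4d\eta)T(X,Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
For $d=1$ the lower bounds follow from Theorem \ref{thm:monge} for matrices, so in proving them we take $d\ge2$.

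(a) Choose $\eta\in(0,1)$ with $(1+4d\eta)^{-2}c_d>c_d-\eps$, and let $\delta=\frac15(1+4/\eta)^{-d}$. Let $m_{ij}=\ip{a_i}{b_j}$. We may assume that $N\le c_dn^{1+2/d}$. Apply Theorem \ref{thm:structure} with $k=\lceil n^{0.9}\rceil$. The matrix $M'$ comes from subsets $A',B'$ of size $n'=n-o(n)$, each of which affinely spans $\RR^d$. We have
\[
R(M')=\{\ip{a-a'}{b-b'}:a,a'\in A',\ b,b'\in B'\}\subseteq\phi(4D\cap\ZZ^r).
\]
Taking inner products with $d$ independent differences of $B'$ maps a translate of $A'$ injectively into $R(M')^d$. So $|4D\cap\ZZ^r|\ge(n')^{1/d}$, and in particular $r\ge1$. If $r\ge2$, then \eqref{eq:count} and Lemma \ref{lem:ranktwo} give $N\gg n^{1.8+1/d}$, which is impossible for $d\ge2$.

Thus $r=1$, and after rescaling $A$ we may assume that $\phi(z)=z$. Then $R(M')\subset\ZZ$, and Theorem \ref{thm:structure}(i) gives $N>\wid(M')$. The group generated by $A'-A'$ has integer inner products with the spanning set $B'-B'$. It is therefore a lattice of full rank, and $B'-B'$ lies in its dual. Translate the two sets, and apply a linear map to one and its inverse transpose to the other. This preserves the width, and allows us to assume that $A',B'\subset\ZZ^d$.

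Let $X,Y$ be uniform on $A',B'$, shifted to have mean zero. By Birkhoff's theorem on doubly stochastic matrices,
\[
\wid(M')=n'\bigl(T(X,Y)+T(X,-Y)\bigr).
\]
For each of the two terms, apply Lemma \ref{lem:smooth} to one variable and then to the other, and finish with Lemma \ref{lem:transport}. This gives $N>(1+4d\eta)^{-2}c_d(n')^{1+2/d}$, which proves (a).

(b) We induct on $d$. Fix $\eps$ and take $\delta$ from (a). If no hyperplane contains more than $\delta n$ points of $P$, then (a) applies. Otherwise, permute only the points in such a hyperplane. By induction they give $\gg_d(\delta n)^{1+2/(d-1)}$ sums, which exceeds $c_dn^{1+2/d}$ for large $n$.

For the upper bound, let $d\ge1$ and let $P$ consist of $n$ points of $\ZZ^d$ nearest to the origin. The elements of $\Sig(P,P)$ are integers of absolute value at most
\[
\sum_{p\in P}|p|^2=(1+o(1))\,\frac d{d+2}\,n\,(n/\omega_d)^{2/d}=\bigl(\tfrac12c_d+o(1)\bigr)n^{1+2/d}.\qedhere
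\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The inclusions \eqref{eq:sandwich} compare the sums of two different matrices, but they also yield a statement about a single one. Iterate Theorem \ref{thm:structure} with $k=1$. Within $O(\eps^{-1}\log N)$ steps there is one at which the number of sums drops by at most an $\eps$-fraction. So after $O(\eps^{-1}\log^6N)$ deletions, the set of permutation sums contains a convex progression of rank $O(\log N)$ that makes up at least a $(1-\eps)$-fraction of it.

We have not tried to optimize the logarithmic factors, and we do not know whether $O_k(\log N)$ deletions suffice in Theorem \ref{thm:model}(a). It would also be interesting to have a counterpart of that theorem for point probabilities. There the inverse of the largest atom of $S_M(\pi)$ should take the place of $N$, and $\sqrt{2\pi}$ times the standard deviation of $S_W$ should take the place of the width.

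\end{document}
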